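\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[A short proof of symmetry for singular solutions]{A short proof of symmetry for singular solutions to semilinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the symmetry and monotonicity theorem of Esposito, Farina and Sciunzi for positive solutions that may be singular on a set of zero capacity. One test function shows that the set where a solution exceeds its reflection is either empty or has measure bounded below. Dominated convergence then moves the plane. No regularity of the domain is needed. The original statement lacks a hypothesis needed for the strong maximum principle. We supply one, and show by an example that the statement is false as printed.
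\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Esposito, Farina and Sciunzi \cite{EFS} on the problem
\begin{equation}\label{problem}
\begin{cases}
-\Delta u=f(x,u)&\text{in }\Omega\setminus\Gamma,\\
u>0&\text{in }\Omega\setminus\Gamma,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain and $\Gamma\subset\Omega$ is a compact set near which nothing is assumed about $u$. The method is that of moving planes \cite{A,BN,GNN,serrin}. We use two conditions on $f$, the first of which is taken from \cite{EFS}.

\begin{defn}
Let $f:(\overline\Omega\setminus\Gamma)\times(0,\infty)\to\R$ be continuous.

$(h_f)$ For every compact $K\subset\overline\Omega\setminus\Gamma$ and every $M>0$ there is $C(K,M)>0$ with
\[
f(x,s)-f(x,t)\le C(K,M)(s-t)\qquad(x\in K,\ 0<t\le s\le M).
\]
Moreover, $f$ is even in $x_1$, and non-decreasing in $x_1$ for $x\in\Omega\cap\{x_1<0\}$.

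$(\ell_f)$ For all compact sets $K\subset\Omega\setminus\Gamma$ and $J\subset(0,\infty)$, the functions $f(x,\cdot)$, $x\in K$, are uniformly Lipschitz on $J$.
\end{defn}

Condition $(\ell_f)$ imposes nothing as $s\to0$ or as $x$ approaches $\Gamma\cup\partial\Omega$. Both conditions hold for the model nonlinearity $s^{-\alpha}+g(s)$, where $\alpha>0$ and $g$ is locally Lipschitz on $[0,\infty)$.

Solutions are taken in $H^1_{loc}(\Omega\setminus\Gamma)\cap C(\overline\Omega\setminus\Gamma)$, and the equation means
\[
\int_\Omega\nabla u\cdot\nabla\varphi\,dx=\int_\Omega f(x,u)\varphi\,dx\qquad\text{for all }\varphi\in C^1_c(\Omega\setminus\Gamma).
\]
Since $f(x,u)$ is continuous in $\Omega\setminus\Gamma$, interior regularity gives $u\in C^1(\Omega\setminus\Gamma)$.

\begin{thm}\label{main}
Let $\Omega$ be convex in the $x_1$-direction and symmetric about $\{x_1=0\}$. Let $\Gamma\subset\Omega\cap\{x_1=0\}$ be a compact set of zero capacity, and let $f$ satisfy $(h_f)$ and $(\ell_f)$. Then every solution $u$ of \eqref{problem} is even in $x_1$, and
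\[
u_{x_1}>0\qquad\text{in }\Omega\cap\{x_1<0\}.
\]
In particular, $u$ is strictly increasing in $x_1$ there.
\end{thm}

\begin{rem}
Theorem 1.3 of \cite{EFS} has the same conclusions under stronger geometric assumptions: $\Omega$ is smooth and convex, and $\Gamma$ is a point if $n=2$. However, it is stated without $(\ell_f)$, and \emph{in that form it is false}, as Example \ref{example} shows. Steps 2 and 3 of its proof apply the strong maximum principle and Hopf's lemma. These require a lower bound on $f(x,s)-f(x,t)$ for $s\ge t$, whereas $(h_f)$ gives only an upper bound. We use $(\ell_f)$ for these two applications and nowhere else. Remark \ref{alone} records what our proof gives under $(h_f)$ alone.
\end{rem}

Moving planes were applied to point singularities in \cite{CLN,T}, and to higher-dimensional singular sets in \cite{CL,Sci}. The argument of \cite{EFS} builds on \cite{Sci}. Writing $u_\lambda$ for the reflection of $u$ in $\{x_1=\lambda\}$, it multiplies $(u-u_\lambda)^+$ by two cut-off functions. One vanishes near the reflected singular set. The other vanishes near $\partial\Omega\cap\{x_1=\lambda\}$, which must first be shown to have zero capacity. An energy estimate is then carried out three times: to prove that $(u-u_\lambda)^+\in H^1_0$, to start the plane, and to continue it outside a large compact set. The two cut-off functions are retained in later work, such as \cite{Bis,ES}.

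Here we \emph{subtract} a small function from $u-u_\lambda$ instead of multiplying by cut-offs. This deals with the boundary and the singular set at once. It yields a single estimate, which says that the set where $u>u_\lambda$ cannot be both non-empty and small. On the other hand, the measure of that set tends to zero at the infimum of the values of $\lambda$ for which it is non-empty. The proof therefore needs no analysis of $\partial\Omega$, no $H^1_0$ property of $(u-u_\lambda)^+$, no starting step and no exhaustion by compact sets.

The ingredients have well-known ancestors. Lemma \ref{gap} is a version of the maximum principle in sets of small measure used by Berestycki and Nirenberg \cite{BN}. Subtracting a small function that is large on an exceptional set is the Phragm\'en--Lindel\"of device; see \cite{CL} for maximum principles across sets of zero capacity. Lowering a function by a constant to keep its support off the boundary is usual for singular nonlinearities \cite{CD,CMS}. The use of the bound $u-u_\lambda\le u$ is taken from \cite{EFS,Sci}. Following the measure of $\{u>u_\lambda\}$ is familiar from the integral form of the method \cite{CLO}.

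The same lemma proves the second theorem of \cite{EFS}, with no change in its hypotheses.

\begin{thm}\label{main2}
Let $n\ge3$ and let $\Gamma$ be a closed proper subset of an affine hyperplane $H$, with $\operatorname{Cap}_2(\Gamma)=0$. Let $u\in H^1_{loc}(\R^n\setminus\Gamma)$ be a positive weak solution of
\begin{equation}\label{critical}
-\Delta u=u^{\frac{n+2}{n-2}}\qquad\text{in }\R^n\setminus\Gamma
\end{equation}
that has no extension in $H^1_{loc}(\R^n)$. Then $u$ is symmetric about $H$.
\end{thm}

For this theorem we move spheres instead of planes. That idea is borrowed from Jin, Li and Xu \cite{JLX} and from Du and Yang \cite{DY}, who treat singular sets of zero capacity and more general nonlinearities. Lemma \ref{gap} and dominated convergence replace the pointwise estimates used there to start and continue the spheres.

We end the introduction with the counterexample. It is an instance of the known construction of a bump on a plateau; see \cite{Brock,DF,GNN}.

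\begin{exa}\label{example}
Let $\Omega=B_4(0)$ and $\Gamma=\{0\}$. (Theorem 1.3 of \cite{EFS} does not require $u$ to be actually singular.) Put
\[
u=1-\rho^4+\sigma^4,\qquad \rho=(|x|-3)^+,\qquad\sigma=(1-|x+2e_1|^2)^+.
\]
Then $u\in C^2(\overline\Omega)$ is positive in $\Omega$ and zero on $\partial\Omega$. At each point at most one of $\rho,\sigma$ is non-zero, so $\rho=((1-u)^+)^{1/4}$ and $\sigma=((u-1)^+)^{1/4}$. Direct differentiation gives
\[
-\Delta u=12\rho^2+\frac{4(n-1)\rho^3}{3+\rho}-48\sigma^2+8(n+6)\sigma^3=:f(u).
\]
This formula defines a continuous function $f$ on $(0,\infty)$. It is decreasing on $(0,1]$, and for $s=1+\sigma^4>1$,
\[
f'(s)=-24\sigma^{-2}+6(n+6)\sigma^{-1}\le\tfrac38(n+6)^2.
\]
Hence $(h_f)$ holds. But $u(-2e_1)=2$, while $u(-e_1)=u(2e_1)=1$. So $u$ is neither even in $x_1$ nor non-decreasing in $x_1$ on $\Omega\cap\{x_1<0\}$.
\end{exa}

\section{Notations and preliminary results}

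We write $x=(x_1,x')$. The Lebesgue measure of $A$ is $|A|$, and that of the unit ball is $\omega_n$. For $\lambda\in\R$ let
\[
T_\lambda=\{x_1=\lambda\},\qquad x_\lambda=R_\lambda(x)=(2\lambda-x_1,x'),\qquad u_\lambda=u\circ R_\lambda,
\]
\[
\Omega_\lambda=\Omega\cap\{x_1<\lambda\},\qquad D_\lambda=\Omega_\lambda\setminus R_\lambda(\Gamma).
\]

A compact set $E$ has \emph{zero capacity} if there are compactly supported Lipschitz functions $\eta_k$ with
\begin{equation}\label{cap}
\eta_k\ge0,\qquad\eta_k\ge1\text{ near }E,\qquad\|\eta_k\|_{H^1(\R^n)}\to0.
\end{equation}
This covers the sets allowed in \cite{EFS}. If $n\ge3$ and $\operatorname{Cap}_2(E)=0$, there are $\phi_k\in C_c^\infty(\R^n)$ with $\phi_k\ge1$ near $E$ and $\|\nabla\phi_k\|_{L^2}\to0$. By Sobolev's inequality we may take $\eta_k=\zeta\phi_k^+$, with a fixed cut-off $\zeta\ge0$ equal to $1$ near $E$. If $n=2$ and $E$ is a point, say the origin, take $\eta_k=\min\{1,k^{-1}\log^+(1/|x|)\}$.

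Suppose that $\Gamma\subset T_0$ has zero capacity. For $(0,x')\in\Gamma$ we have
\[
1\le\eta_k(0,x')^2\le\int_\R\big(\eta_k^2+|\partial_{x_1}\eta_k|^2\big)\,dx_1 .
\]
Integrating in $x'$ and letting $k\to\infty$, we see that
\begin{equation}\label{lines}
\text{almost every line parallel to $e_1$ misses $\Gamma$.}
\end{equation}

We use two classical facts.

\emph{Poincar\'e's inequality} \cite[(7.44)]{GT}. If $P$ is bounded and open and $\varphi\in H^1_0(P)$, then
\[
\|\varphi\|_{L^2(P)}\le(|P|/\omega_n)^{1/n}\|\nabla\varphi\|_{L^2(P)}.
\]

\emph{The strong maximum principle and Hopf's lemma} (see \cite{V} for this regularity). Let $B$ be a ball, $c\ge0$ and $0\le z\in C^1(\overline B)$. Suppose that $\Delta z\in L^\infty(B)$ and $\Delta z\le cz$. If $z\not\equiv0$, then $z>0$ in $B$, and the outer normal derivative of $z$ is negative at each zero of $z$ on $\partial B$.

\section{Proof of Theorem \ref{main}}

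The first lemma contains the only energy estimate of the paper.

\begin{lem}\label{gap}
Let $U$ be a bounded open set and $E$ a compact set of zero capacity. Let $w\in C^1(U\setminus E)\cap C(\overline U\setminus E)$ be bounded above, with $w\le0$ on $\partial U\setminus E$. Suppose that
\[
P=\{x\in U\setminus E:w(x)>0\}
\]
is non-empty and that $-\Delta w\le Lw$ weakly in $P$, where $L>0$. Then
\[
|P|\ge\omega_nL^{-n/2}.
\]
\end{lem}

\begin{proof}
Let $M=\sup_Pw$, take $\eta_k$ from \eqref{cap}, and set
\[
h_k=\tfrac1k+M\eta_k,\qquad\varphi_k=(w-h_k)^+.
\]
The set $\{x\in\overline U\setminus E:w\ge h_k\}$ is compact, because $h_k>M$ near $E$. It lies in $P$, because $h_k>0$. Thus $\varphi_k$ is a non-negative Lipschitz function with compact support in $P$, and so an admissible test function.

Write $\|\cdot\|$ for the norm of $L^2(P)$ and put $\kappa=(|P|/\omega_n)^{1/n}$. Then
\[
\|\nabla\varphi_k\|^2=\int_P\nabla(w-h_k)\cdot\nabla\varphi_k\,dx
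\le L\|w\|\,\|\varphi_k\|+\|\nabla h_k\|\,\|\nabla\varphi_k\|.
\]
Using Poincar\'e's inequality twice, we get
\[
\|\varphi_k\|\le\kappa\|\nabla\varphi_k\|\le L\kappa^2\|w\|+\kappa\|\nabla h_k\|.
\]
Now $h_k\to0$ in $H^1(P)$, and $0\le w-\varphi_k\le h_k$ in $P$. Letting $k\to\infty$ gives $\|w\|\le L\kappa^2\|w\|$. Since $0<\|w\|<\infty$, we conclude that $L\kappa^2\ge1$.
\end{proof}

Let now $u$ be as in Theorem \ref{main}. For $\lambda<0$ set
\[
w_\lambda=u-u_\lambda,\qquad P_\lambda=\{x\in D_\lambda:w_\lambda(x)>0\}.
\]
If $x_1<\lambda$, then $|2\lambda-x_1|<|x_1|$, so $R_\lambda(\Omega_\lambda)\subset\Omega$. Hence $w_\lambda$ is $C^1$ in $D_\lambda$ and continuous on $\overline{\Omega_\lambda}\setminus R_\lambda(\Gamma)$. Since $u_\lambda\ge0$ and $\partial\Omega_\lambda\subset\partial\Omega\cup T_\lambda$,
\begin{equation}\label{bdry}
w_\lambda\le u\ \text{ in }D_\lambda,\qquad w_\lambda\le0\ \text{ on }\partial\Omega_\lambda\setminus R_\lambda(\Gamma).
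\end{equation}
By the symmetry and monotonicity of $f$ in $x_1$,
\begin{equation}\label{ineq}
-\Delta w_\lambda=f(x,u)-f(x_\lambda,u_\lambda)\le f(x,u)-f(x,u_\lambda)\qquad\text{in }D_\lambda.
\end{equation}

\begin{lem}\label{strong}
If $\lambda<0$ and $P_\lambda=\emptyset$, then $w_\lambda<0$ in $D_\lambda$ and $u_{x_1}>0$ on $\Omega\cap T_\lambda$.
\end{lem}

\begin{proof}
Let $z=-w_\lambda\ge0$. On a closed ball $\overline B\subset D_\lambda\cup(\Omega\cap T_\lambda)$, both $u$ and $u_\lambda$ are positive and $C^1$. So \eqref{ineq} and $(\ell_f)$ give $\Delta z\le c_Bz$ in $B$. By the strong maximum principle, the zero set of $z$ in $D_\lambda$ is open. It is also relatively closed.

Suppose that this set is non-empty. By \eqref{lines} it meets a line $\R\times\{x'\}$ that misses $\Gamma$, and hence $R_\lambda(\Gamma)$. This line meets $\Omega$ in a segment $(-d,d)\times\{x'\}$ and $D_\lambda$ in $(-d,\lambda)\times\{x'\}$. By connectedness, $z$ vanishes on the latter segment. But $z(x_1,x')\to u(2\lambda+d,x')>0$ as $x_1\downarrow-d$, a contradiction.

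Thus $z>0$ in $D_\lambda$. At a point of $\Omega\cap T_\lambda$ we have $z=0$, and Hopf's lemma in a small tangent ball gives $0>z_{x_1}=-2u_{x_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: $P_\lambda=\emptyset$ for every $\lambda<0$.} Suppose that $P_b\ne\emptyset$ for some $b<0$, and let
\[
S=\{\lambda\le b:P_\lambda\ne\emptyset\},\qquad\mu=\inf S.
\]
Since $\Omega$ is bounded, $\mu$ is finite. The compact set $K=\overline{\Omega_b}$ misses $\Gamma$, so $(h_f)$ provides a constant $L=C(K,\max_Ku)$. For $\lambda\in S$, \eqref{ineq} gives $-\Delta w_\lambda\le Lw_\lambda$ in $P_\lambda$. In view of \eqref{bdry}, Lemma \ref{gap} applies with $U=\Omega_\lambda$ and $E=R_\lambda(\Gamma)$. Therefore
\begin{equation}\label{lower}
|P_\lambda|\ge\omega_nL^{-n/2}\qquad\text{for all }\lambda\in S.
\end{equation}

If $x\in D_\mu$, then $x\in D_\lambda$ for $\lambda$ near $\mu$, and $w_\lambda(x)\to w_\mu(x)$ as $\lambda\to\mu$. Hence $P_\mu=\emptyset$, since otherwise $S$ would contain numbers below $\mu$. By Lemma \ref{strong}, $w_\mu<0$ in the (possibly empty) set $D_\mu$. So each $x\in D_\mu$ lies outside $P_\lambda$ once $\lambda$ is close enough to $\mu$. The same is true of each $x$ with $x_1>\mu$. The remaining points of $\Omega$ lie in the null set $T_\mu\cup T_{2\mu}$. By dominated convergence, $|P_\lambda|\to0$ as $\lambda\to\mu$. This contradicts \eqref{lower}.

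\emph{Step 2: conclusion.} Step 1 and Lemma \ref{strong} give $u_{x_1}>0$ in $\Omega\cap\{x_1<0\}$. For $x$ in this set, letting $\lambda\uparrow0$ in $u(x)\le u(x_\lambda)$ gives $u(x)\le u(-x_1,x')$. The function $u(-x_1,x')$ also solves \eqref{problem}, so the opposite inequality holds too.
\end{proof}

\begin{rem}\label{alone}
Condition $(\ell_f)$ enters only through Lemma \ref{strong}, and Step 1 needs only that $w_\mu<0$ almost everywhere. So the proof also gives the following under $(h_f)$ alone. \emph{If $u\ne u_\lambda$ almost everywhere in $\Omega\cap R_\lambda(\Omega)$ for each $\lambda\ne0$, then $u$ is even in $x_1$ and non-decreasing in $x_1$ for $x_1<0$.} This proviso holds for every function that satisfies the conclusion of Theorem \ref{main}.
\end{rem}

\section{Proof of Theorem \ref{main2}}

\begin{proof}
We may assume that $H=T_0$. Put $p=\frac{n+2}{n-2}$. By the Brezis--Kato theorem \cite{BK} and elliptic regularity, positive $H^1_{loc}$ solutions of \eqref{critical} are smooth, and everywhere positive, in $\R^n\setminus\Gamma$.

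Fix $t>1$ and $y=-te_1$. In this section, for $0<r<t$, we write $B_r=B_r(y)$ and
\[
I_r(x)=y+\frac{r^2(x-y)}{|x-y|^2},\qquad u_r(x)=\Big(\frac{r}{|x-y|}\Big)^{n-2}u(I_r(x)),
\]
\[
E_r=I_r(\Gamma)\cup\{y\},\qquad D_r=B_r\setminus E_r,\qquad P_r=\{x\in D_r:u(x)>u_r(x)\}.
\]
The Kelvin transform $u_r$ solves $-\Delta u_r=u_r^p$ in $\R^n\setminus E_r$ and equals $u$ on $\partial B_r$.

The set $E_r$ is a compact null subset of $B_r$, and it has zero capacity. Indeed, let $F\subset\Gamma$ be compact, with functions $\eta_k$ as in \eqref{cap}. Then $(\zeta\eta_k)\circ I_r$ satisfies \eqref{cap} for $I_r(F)$, where $0\le\zeta\in C_c^\infty(\R^n\setminus\{y\})$ equals $1$ near $F$. So $E_r$ is a countable union of compact sets of zero capacity, one of which is $\{y\}$. For the $j$-th set choose a function as in \eqref{cap} with norm below $2^{-j}\varepsilon$. By compactness, a finite sum of these functions is at least $1$ near $E_r$, and its norm is below $\varepsilon$.

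\emph{Step 1: $P_r=\emptyset$ for $0<r<t$.} Suppose that $P_b\ne\emptyset$ for some $b<t$. Let $S=\{r\in(0,b]:P_r\ne\emptyset\}$ and $\mu=\inf S$. Apply Lemma \ref{gap} with $U=B_r$, $E=E_r$, $w=u-u_r$ and $L=p\max_{\overline{B_b}}u^{p-1}$. It gives
\begin{equation}\label{lower2}
|P_r|\ge\omega_nL^{-n/2}\qquad\text{for all }r\in S.
\end{equation}
Since $P_r\subset B_r$, it follows that $\mu>0$.

If $x\in D_\mu$, then $x\in D_r$ for $r$ near $\mu$, and $u_r(x)\to u_\mu(x)$ as $r\to\mu$. As before, this forces $P_\mu=\emptyset$. So $u_\mu-u$ is non-negative and superharmonic in $D_\mu$. The set
\[
I_\mu(D_\mu)=\R^n\setminus(\overline{B_\mu}\cup\Gamma)
\]
is connected, because $\overline{B_\mu}\subset\{x_1<0\}$ and $\Gamma$ is a closed proper subset of $T_0$. Hence $D_\mu$ is connected, and either $u\equiv u_\mu$ or $u<u_\mu$ in $D_\mu$.

In the first case, inversion gives $u=u_\mu$ in $I_\mu(D_\mu)$ as well. Since $u_\mu$ is smooth outside $B_\mu$, this extends $u$ smoothly across $\Gamma$, contrary to assumption. In the second case, each point outside the null set $\partial B_\mu\cup E_\mu$ lies outside $P_r$ once $r$ is close enough to $\mu$. Then $|P_r|\to0$ as $r\to\mu$, which contradicts \eqref{lower2}.

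\emph{Step 2: conclusion.} Fix $x$ with $x_1<0$, take $r^2=t^2-1$, and let $t\to\infty$. Then
\[
q:=\frac{r^2}{|x-y|^2}=1-\frac{2x_1}{t}+O(t^{-2}),\qquad I_r(x)=x+(q-1)(x+te_1)\to(-x_1,x').
\]
So $x\in D_r$ for large $t$, and Step 1 gives $u(x)\le q^{(n-2)/2}u(I_r(x))$. In the limit, $u(x)\le u(-x_1,x')$. The same argument applied to the function $u(-x_1,x')$ gives equality.
\end{proof}

\end{document}
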